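\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\be}{\mathbf e}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact positivity domains for lepton polarization\\[0.3cm]
in neutrino deep inelastic scattering}

\vskip 1cm
{\bf Abstract}
\end{center}
We determine in closed form the domain allowed for the polarization of a $\tau$ lepton produced by charged currents on an unpolarized target. Positivity of the hadronic tensor by itself excludes no spin state, so the small regions found earlier by random sampling are not bounds. Strong restrictions appear once one physical input is added. If the divergence of the weak current is bounded, the domain is the convex hull of two ellipsoids. For a conserved current it shrinks to a triangle, and the degree of polarization is at least $k_T/\sqrt{k_T^2+m_\tau^2}$, where $k_T$ is the lepton momentum transverse to the momentum transfer. If instead $W_1$, $W_2$ and $W_3$ are known from light leptons, the domain is a single ellipsoid, and the $\nu_\tau$ cross section obeys a sharp lower bound.

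\section{Introduction}

Tau neutrinos are expected to be recorded in large numbers, both from oscillations at DUNE \cite{Isaacson} and from a beam dump at SHiP \cite{SHiP}. They are detected through the reaction
\begin{equation}
\nu_\tau(\bar\nu_\tau)+N\to\tau^-(\tau^+)+X~,
\label{reaction}
\end{equation}
where $N$ is a nucleon or a nucleus. The $\tau$ is seen only through its decay products, whose distributions depend on its spin. Its polarization has therefore been computed in many models \cite{HMY,KLN,Levy,Graczyk,HNSS} and is now included in event generators \cite{Isaacson,KN}. It involves two structure functions, $W_4$ and $W_5$, which are known in perturbative QCD \cite{Jezo} but have never been measured.

Bourrely, Soffer and Teryaev \cite{BST} asked what can be said without a model. They drew the structure functions at random and kept those giving a positive hadronic tensor. The resulting regions were much smaller than the unit disk, and at large $x$ they indicated an almost purely left-handed $\tau^-$. This application of positivity is also presented in the review \cite{AERST}. We know of no analytic determination of the allowed region. A recent survey of nuclear models \cite{KN} uses only the test $|\bP|\le1$, which some of them fail.

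In this paper we solve the problem exactly. We first show that positivity alone allows the whole disk, which corrects the conclusion of Ref.~\cite{BST}. We then obtain the true domains when the divergence of the current is bounded, when $W_1,W_2,W_3$ are given, and when both inputs are used. In each case the conditions are necessary and sufficient, so they cannot be improved without further information. Section 2 puts the spin density matrix in a suitable form, and Section 3 derives the domains. Section 4 contains our concluding remarks, and the longer calculations are collected in the Appendix.

\section{General formalism and kinematics}

Let $p$, $k$ and $k'$ be the momenta of the target, the neutrino and the $\tau$, and let $q=k-k'$. The target mass is $M$ and the $\tau$ mass is $m$. As usual $Q^2=-q^2>0$, $\nu=p\cdot q/M$ and $x=Q^2/2M\nu$. For an unpolarized target,
\begin{align}
W_{\mu\nu}={}&-g_{\mu\nu}W_1+\frac{p_\mu p_\nu}{M^2}W_2
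-i\epsilon_{\mu\nu\alpha\beta}\frac{p^\alpha q^\beta}{2M^2}W_3
+\frac{q_\mu q_\nu}{M^2}W_4\nonumber\\
&+\frac{p_\mu q_\nu+q_\mu p_\nu}{2M^2}W_5
+i\,\frac{p_\mu q_\nu-q_\mu p_\nu}{2M^2}W_6~.
\label{tensor}
\end{align}
Time reversal invariance sets $W_6=0$, but we keep this term since it costs nothing. In the laboratory, the neutrino has energy $E_\nu$, and the $\tau$ has energy $E_\tau$, momentum $p_\tau>0$ and scattering angle $0<\theta<\pi$. We define
\begin{equation}
K=\sqrt{\nu^2+Q^2}~,\quad
a=E_\tau-p_\tau\cos\theta=\frac{Q^2+m^2}{2E_\nu}~,\quad
d=p_\tau-E_\tau\cos\theta~.
\end{equation}
The cross section is
\begin{equation}
\frac{d\sigma}{d\nu\,dQ^2}=\frac{G_F^2}{4\pi}\frac{M_W^4}{(Q^2+M_W^2)^2}\,\frac{R}{E_\nu}~.
\label{cs}
\end{equation}
The polarization $\bP$ has a longitudinal component $P_L$, a perpendicular component $P_P$ in the scattering plane, and a normal component $P_T$. Its length is $P$. For $\tau^-$ production one has \cite{AJ,HMY,KLN}
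\begin{align}
MR={}&\Big(2W_1+\frac{m^2}{M^2}W_4\Big)a+(E_\tau+p_\tau\cos\theta)W_2\nonumber\\
&+\frac{(E_\nu+E_\tau)a-m^2}{M}W_3-\frac{m^2}{M}W_5~,\label{R}\\
MRP_L={}&-\Big(2W_1-\frac{m^2}{M^2}W_4\Big)d-(p_\tau+E_\tau\cos\theta)W_2\nonumber\\
&-\frac{E_\nu d+p_\tau a}{M}W_3+\frac{m^2\cos\theta}{M}W_5~,\label{PL}\\
MRP_P={}&-m\sin\theta\Big(2W_1-W_2+\frac{E_\nu}{M}W_3-\frac{m^2}{M^2}W_4+\frac{E_\tau}{M}W_5\Big),\label{PP}\\
MRP_T={}&-\frac{m\,p_\tau\sin\theta}{M}W_6~.\label{PT}
\end{align}
All results below are written for $\tau^-$. Those for $\tau^+$ follow by reversing the signs of $W_3$, $P_L$ and $P_P$.

We use the standard helicity structure functions of the virtual $W$ (see e.g.\ Ref.~\cite{AOT}). The transverse, longitudinal, scalar and interference terms are
\begin{gather}
H_\pm=W_1\pm\frac{K}{2M}W_3~,\qquad H_0=\frac{K^2}{Q^2}W_2-W_1~,\nonumber\\
H_s=\frac{q^\mu q^\nu W_{\mu\nu}}{Q^2}=W_1+\frac{\nu^2}{Q^2}W_2+\frac{Q^2}{M^2}W_4-\frac{\nu}{M}W_5~,\label{H}\\
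H_{0s}=\frac{K\nu}{Q^2}W_2-\frac{K}{2M}(W_5-iW_6)~.\nonumber
\end{gather}
They are in one-to-one linear correspondence with the $W_i$. In the frame where $q$ has no time component the tensor (\ref{tensor}) is block diagonal, and it is positive if and only if \cite{LY,DdR,BST}
\begin{equation}
H_\pm\ge0~,\qquad
H\equiv\begin{pmatrix}H_0&H_{0s}\\H_{0s}^*&H_s\end{pmatrix}\succeq0~.
\label{pos}
\end{equation}
Here $\succeq0$ means positive semi-definite.

The lepton kinematics enters through
\begin{equation}
\mu=\frac mQ~,\qquad C=\frac{Q^2/a-\nu}{K}~,\qquad S=\frac{Q\,p_\tau\sin\theta}{aK}~,
\label{CS}
\end{equation}
which satisfy $C^2-S^2=1$, $C>1$ and $S>0$. We refer the spin to the orthonormal axes whose $(L,P)$ components are
\begin{equation}
\be_3=-\frac1a\,(d,\;m\sin\theta)~,\qquad \be_1=\frac1a\,(-m\sin\theta,\;d)~,
\label{axes}
\end{equation}
together with the normal $\be_2$, so that $P_2=P_T$. The axis $\be_3$ is the direction of the neutrino in the $\tau$ rest frame. As shown in the Appendix, Eqs.~(\ref{R})--(\ref{PT}) are equivalent to
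\begin{equation}
\rho\equiv\frac{MR}{2a}\,(1+\bP\cdot\boldsymbol\sigma)
=H_+\,v_+v_+^T+H_-\,v_-v_-^T+JHJ^T~.
\label{master}
\end{equation}
Here $\boldsymbol\sigma$ are the Pauli matrices along $\be_1,\be_2,\be_3$, and $J$ is the matrix with columns $v_0$ and $v_s$, where
\begin{equation}
v_\pm=\frac1{\sqrt2}\begin{pmatrix}C\pm1\\ \mu S\end{pmatrix},\qquad
v_0=\begin{pmatrix}S\\ \mu C\end{pmatrix},\qquad
v_s=\begin{pmatrix}0\\ \mu\end{pmatrix}.
\end{equation}
Each of these vectors describes a pure spin state. For $v\propto(1,z)^T$ we have
\begin{equation}
vv^T=\frac{|v|^2}{2}(1+\bV\cdot\boldsymbol\sigma)~,\qquad
\bV=\frac{(1-z^2)\,\be_3+2z\,\be_1}{1+z^2}~.
\label{V}
\end{equation}
This defines four unit vectors $\bV_\pm$, $\bV_0$ and $\bV_s=-\be_3$ in the scattering plane. Their parameters are $z_\pm=\mu(C\mp1)/S$ and $z_0=\mu C/S$, so $0<z_+<z_0<z_-$. Hence $\bV_0$ lies between $\bV_+$ and $\bV_-$ on an arc of opening smaller than $\pi$.

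\section{Positivity constraints and exact results}

Since $W_6=0$ is equivalent to $P_T=0$, the domain with time reversal invariance is always the section of the general domain by the scattering plane. We may therefore treat both cases together.

\paragraph{Positivity alone.}
{\it The conditions (\ref{pos}) allow every polarization with $P\le1$.}

Indeed $\det J=\mu S\neq0$. For any such $\bP$, the choice $H_\pm=0$ and $H=J^{-1}(1+\bP\cdot\boldsymbol\sigma)(J^T)^{-1}$ satisfies (\ref{pos}) and reproduces $\bP$. Conversely, (\ref{pos}) gives $\rho\succeq0$, that is $P\le1$.

A simple example is
\begin{equation}
W_1=W_3=W_6=0~,\quad W_2=b^2~,\quad W_4=1~,\quad W_5=2b~,
\end{equation}
with $b=(E_\tau-p_\tau)/M$. The tensor is $(bp+q)_\mu(bp+q)_\nu/M^2$, which is manifestly positive. Eqs.~(\ref{R}) and (\ref{PL}) give
\[
MR(1-P_L)=(1+\cos\theta)\Big[(E_\tau+p_\tau)b^2+\frac{m^2}{M}b-\frac{2m^2}{M}b\Big]=0~.
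\]
This $\tau^-$ is purely {\it right}-handed, at any value of $x$.

The finite ranges used for the $W_i$ in Ref.~\cite{BST} do not change the conclusion, because $\bP$ is invariant under a common rescaling of the $W_i$. Moreover, for $P<1$ one can take $H_\pm$ small and positive while keeping $H$ positive definite. Every neighbourhood of every point of the disk thus comes from a set of $W_i$ of non-zero volume, and an unlimited sample would fill the disk. The regions in Figs.~1 and 2 of Ref.~\cite{BST} show where a finite sample fell, and they are not positivity bounds.

\paragraph{Bounded divergence of the current.}
The freedom just found comes from the scalar term $H_s$, which measures the non-conservation of the weak current. Let us assume
\begin{equation}
H_s\le r\,(H_++H_-)~,\qquad\hbox{that is}\qquad q^\mu q^\nu W_{\mu\nu}\le2rQ^2W_1~,
\label{r}
\end{equation}
for some $r\ge0$. In QCD with massless quarks the charged current is conserved, so $r=0$ for any target and at any $Q^2$. For scattering on an on-shell quark of mass $m_1$ which turns into one of mass $m_2$, one may take $r=(m_1^2+m_2^2)/2Q^2$, whatever the quark momentum distribution (see the Appendix).

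{\it Under the conditions (\ref{pos}) and (\ref{r}), the allowed domain is exactly the convex hull of the two ellipsoids ${\cal E}_\pm$ defined, within the unit ball, by}
\begin{equation}
(1-\bP\cdot\bV_0)(1-\bP\cdot\bV_\pm)\le(1-P^2)\Big[\frac{1-\bV_0\cdot\bV_\pm}{2}+\kappa_\pm\Big]~,
\label{ell}
\end{equation}
{\it where}
\begin{equation}
\kappa_\pm=\frac{r\,\mu^2S^2}{|v_0|^2\,|v_\pm|^2}~.
\label{kappa}
\end{equation}

To prove this, note that allowed tensors can be added and rescaled. The polarization of a sum is the mean of the polarizations, weighted by $R$. By sharing $H$ in the ratio $H_+:H_-$, any allowed tensor splits into an allowed tensor with $H_-=0$ and one with $H_+=0$. (If $H_+=H_-=0$ there is nothing to split.) It is therefore enough to show that these two families give ${\cal E}_+$ and ${\cal E}_-$.

Consider one family, with $v=v_\pm$, $\bV=\bV_\pm$ and $t=H_\pm$, and suppose first that $r>0$. Take $\rho=(1+\bP\cdot\boldsymbol\sigma)/2$ with $\bP$ any real vector. A choice of $t$ fixes $H$ through
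\[
JHJ^T=X(t)\equiv\rho-t\,vv^T~,
\]
and $H\succeq0$ is equivalent to $X(t)\succeq0$. The vector $w=(-C/S,\,1/\mu)^T$ obeys $w\cdot v_0=0$ and $w\cdot v_s=1$, so $H_s=w^TX(t)w$. The condition $H_s\le rt$ becomes
\begin{equation}
t\ge t_*\equiv\frac{w^T\rho\,w}{(w\cdot v)^2+r}~.
\end{equation}
Since $X(t)$ decreases with $t$, the vector $\bP$ is allowed if and only if $t_*\ge0$ and $X_*\equiv X(t_*)\succeq0$.

These two conditions are equivalent to $\det X_*\ge0$. If the determinant is non-negative, then $X_*$ is semi-definite, and $w^TX_*w=rt_*$. For $t_*<0$, both $X_*$ and $\rho=X_*+t_*vv^T$ would be negative semi-definite, contradicting ${\rm Tr}\,\rho=1$. For $t_*=0$ the matrix $X_*=\rho$ has positive trace, and for $t_*>0$ it has a positive expectation value. In both cases $X_*\succeq0$. Finally, Eq.~(\ref{V}) gives
\begin{gather*}
\det X_*=\tfrac14(1-P^2)-\tfrac12\,t_*|v|^2(1-\bP\cdot\bV)~,\\
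w^T\rho\,w=\tfrac12|w|^2(1-\bP\cdot\bV_0)~,\qquad
(w\cdot v)^2=\tfrac12|w|^2|v|^2(1-\bV_0\cdot\bV)~.
\end{gather*}
With $|w|^2=|v_0|^2/\mu^2S^2$, the condition $\det X_*\ge0$ is exactly (\ref{ell}). For $r=0$, positivity forces $H_s=H_{0s}=0$, and each family gives the chord from $\bV_0$ to $\bV_\pm$. This is also what (\ref{ell}) gives, as shown in the Appendix, and the proof is complete.

The best bound on any component of the polarization follows from the axes of ${\cal E}_\pm$, which are computed in the Appendix. For a unit vector $\be$, put $A_\pm=\be\cdot(\bV_0+\bV_\pm)/2$ and $B_\pm=\be\cdot(\bV_0-\bV_\pm)/2$. Then
\begin{equation}
\be\cdot\bP\le\max(h_+,h_-)~,\qquad
h_\pm=\frac{A_\pm+\sqrt{(1+\kappa_\pm)(B_\pm^2+\kappa_\pm)-\kappa_\pm A_\pm^2}}{1+\kappa_\pm}~,
\label{support}
\end{equation}
and equality is attained. Taking $\be$ along or against the $L$ and $P$ axes gives the exact upper and lower limits on $P_L$ and $P_P$. Along the normal, since $\kappa_-\ge\kappa_+$, it gives
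\begin{equation}
P_T^2\le\frac{\kappa_-}{1+\kappa_-}~.
\end{equation}
For $r\to\infty$ the ellipsoids fill the ball, in agreement with our first result.

\paragraph{Conserved current.}
{\it For $r=0$ the domain is the triangle with vertices $\bV_+,\bV_0,\bV_-$.} Its area, a quarter of the product of its sides, is $(\mu S)^3/(|v_+||v_0||v_-|)^2$. The barycentric coordinates of $\bP$ are proportional to $H_+|v_+|^2$, $H_0|v_0|^2$ and $H_-|v_-|^2$. The polarization therefore separates the three helicity cross sections at a single beam energy.

Let $\theta_q$ be the laboratory angle between the three-momenta of the $\tau$ and of the virtual $W$, and put $\beta=p_\tau/E_\tau$ and $k_T=p_\tau\sin\theta_q$. We show in the Appendix that the $(L,P)$ components of the outer vertices are
\begin{equation}
\bV_\pm=\frac{(\pm E_\tau\cos\theta_q-p_\tau,\;\mp m\sin\theta_q)}{\Delta_\pm}~,\qquad
\Delta_\pm=E_\tau\mp p_\tau\cos\theta_q~.
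\label{Vlab}
\end{equation}
Pure states of this form arise in scattering on a free massless quark \cite{Levy}. Here they delimit the polarization for arbitrary hadronic dynamics.

From (\ref{Vlab}) one finds $1-\bV_+\cdot\bV_-=2m^2/(k_T^2+m^2)$, which fixes the distance from the origin to the chord $\bV_+\bV_-$. This chord separates $\bV_0$ from the origin, so its midpoint is the least polarized point of the triangle. Therefore
\begin{equation}
P\ \ge\ \beta_T\equiv\frac{k_T}{\sqrt{k_T^2+m^2}}~.
\label{Pmin}
\end{equation}
Next, $\Delta_+\bV_++\Delta_-\bV_-=(-2p_\tau,0)$, so the chord passes through $(-\beta,0)$. The short arc carrying $\bV_0$ then contains $(-1,0)$ and cannot contain $(+1,0)$. The largest $P_L$ is reached at one of its ends, which gives
\begin{equation}
P_L\ \le\ -\,\frac{\beta-|\cos\theta_q|}{1-\beta\,|\cos\theta_q|}~.
\label{PLmax}
\end{equation}
Both bounds are attained, and they involve only the lepton kinematics.

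The bound (\ref{Pmin}) extends to $r>0$ in the form
\begin{equation}
P\ \ge\ g_0\equiv\frac{\beta_T-\sqrt{\kappa_-(\kappa_-+1-\beta_T^2)}}{1+\kappa_-}~,
\label{Pminr}
\end{equation}
although we do not claim that this extension is sharp. To see it, take $\be$ along $\bV_++\bV_-$, so that $\be\cdot\bV_\pm=\beta_T\le\be\cdot\bV_0$. By (\ref{support}), applied to $-\be$, the minimum $g\ge-1$ of $\be\cdot\bP$ on ${\cal E}_\pm$ solves
\[
(\be\cdot\bV_0-g)(\beta_T-g)=\kappa_\pm(1-g^2)~.
\]
Now $g_0\le\beta_T$ is the smaller root of $(\beta_T-g)^2=\kappa_-(1-g^2)$. For $-1\le g<g_0$ the left side of the displayed equation thus exceeds the right side. Hence $P\ge\be\cdot\bP\ge g_0$.

Table 1 evaluates these closed formulas at six kinematic points of Fig.~1 of Ref.~\cite{BST}. The value $r=0.05$ is illustrative. In the on-shell quark picture it corresponds to a charm share of $5\%$ in $W_1$ at $Q^2=1\,{\rm GeV}^2$, with $m_c^2=2\,{\rm GeV}^2$. The triangle covers between $0.2\%$ and $7\%$ of the disk, and the upper limit on $P_L$ is very stable in $r$. The trend towards a left-handed $\tau^-$ at large $x$, noticed in Ref.~\cite{BST}, is thus a true bound once the current is nearly conserved.

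\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc|c}
\hline
 & & \multicolumn{3}{c|}{$r=0$} & $r=0.05$\\
$Q^2$ (GeV$^2$) & $x$ & area$/\pi$ & min $P$ & max $P_L$ & max $P_L$\\
\hline
1 & 0.25 & 0.050 & 0.535 & $+0.412$ & $+0.414$\\
1 & 0.6 & 0.004 & 0.955 & $-0.863$ & $-0.859$\\
1 & 0.9 & 0.002 & 0.971 & $-0.926$ & $-0.923$\\
4 & 0.4 & 0.071 & 0.229 & $+0.887$ & $+0.887$\\
4 & 0.6 & 0.024 & 0.847 & $-0.493$ & $-0.487$\\
4 & 0.9 & 0.007 & 0.937 & $-0.808$ & $-0.804$\\
\hline
\end{tabular}
\caption{Sharp limits for $\tau^-$ production at $E_\nu=10$ GeV, from Eqs.~(\ref{support}), (\ref{Pmin}) and (\ref{PLmax}), with $M=0.938$ GeV and $m=1.777$ GeV.}
\end{table}

\paragraph{Given $W_1$, $W_2$ and $W_3$.}
We now drop the assumption (\ref{r}) and use instead the three structure functions measurable with light leptons. We take them to obey $H_\pm,H_0\ge0$, not all zero. They fix one element of the density matrix,
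\begin{equation}
\Sigma\equiv\rho_{11}=(C^2+1)W_1+\frac{CK}{M}W_3+S^2H_0>0~.
\end{equation}
A massless lepton produced at the same $x$ and $Q^2$, by a beam of energy
\begin{equation}
\tilde E_\nu=E_\nu\,\frac{Q^2}{Q^2+m^2}~,
\end{equation}
has the same $a$, $C$ and $S$, and $\mu=0$. Its value of $R$ is $a\Sigma/M$. Calling its cross section $\sigma_0$, we obtain from (\ref{cs}) the identity
\begin{equation}
\frac{1+P_3}{2}\;\frac{d\sigma_\tau}{dx\,dQ^2}(E_\nu)=\frac{Q^2}{Q^2+m^2}\;\frac{d\sigma_0}{dx\,dQ^2}(\tilde E_\nu)~,
\label{identity}
\end{equation}
whatever $W_4$, $W_5$ and $W_6$ may be. This is the scattering counterpart of a known property of semitauonic $B$ decays, where one $\tau$ spin state is insensitive to scalar couplings \cite{TW}.

The transverse part of (\ref{master}) is also known. We write it as
\begin{equation}
\rho_T\equiv H_+v_+v_+^T+H_-v_-v_-^T=\Sigma\begin{pmatrix}1-\lambda&\phi\\ \phi&\chi\end{pmatrix},
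\end{equation}
with
\begin{equation}
\lambda=\frac{S^2H_0}{\Sigma}~,\qquad
\phi=\frac{\mu S}{\Sigma}\Big(CW_1+\frac{K}{2M}W_3\Big)~,\qquad
\chi=\frac{\mu^2S^2W_1}{\Sigma}~.
\end{equation}
{\it For given $W_1,W_2,W_3$, the allowed domain is exactly the ellipsoid}
\begin{equation}
1+P_3=\frac{1+y_3}{1+\chi}~,\qquad
P_1-\phi(1+P_3)+iP_2=\sqrt{\frac{\lambda}{1+\chi}}\,(y_1+iy_2)~,
\label{ell2}
\end{equation}
{\it with $|\mathbf y|\le1$, except for the point $\bV_s$, which is approached as $H_s\to\infty$.}

For the proof, observe that $H_s$ and $H_{0s}$ take all values as $W_4,W_5,W_6$ vary. Since $J$ is invertible, so do
\[
\rho_{22}=\Sigma\,\frac{1-P_3}{1+P_3}~,\qquad \rho_{12}=\Sigma\,\frac{P_1-iP_2}{1+P_3}~.
\]
The only remaining condition is $\rho-\rho_T=JHJ^T\succeq0$. For $\lambda>0$ the first diagonal element of this matrix is positive, so the condition is that its determinant be non-negative:
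\begin{equation}
[P_1-\phi(1+P_3)]^2+P_2^2\le\lambda\,(1+P_3)\,[\,2-(1+\chi)(1+P_3)\,]~.
\label{test}
\end{equation}
This is (\ref{ell2}). For $\lambda=0$ one needs $\rho_{12}=\Sigma\phi$ and $\rho_{22}\ge\Sigma\chi$, which is the segment to which (\ref{ell2}) then reduces.

The section $P_T=0$ of this ellipsoid covers a fraction $\sqrt\lambda/(1+\chi)^{3/2}$ of the disk. The proof also shows that, once $H_\pm\ge0$ and $H_0>0$, the single inequality (\ref{test}) at one beam energy is {\it equivalent} to positivity of the whole tensor. It is therefore a complete version of the test $P\le1$ used in Ref.~\cite{KN}.

Combining $y_3\le1$ with (\ref{identity}), we obtain
\begin{equation}
\frac{d\sigma_\tau}{dx\,dQ^2}(E_\nu)\ \ge\ (1+\chi)\,\frac{Q^2}{Q^2+m^2}\;\frac{d\sigma_0}{dx\,dQ^2}(\tilde E_\nu)~,
\label{lower}
\end{equation}
with equality at $y_3=1$. This is the strongest suppression of $\tau$ production that $W_4$ and $W_5$ can cause. Dropping $\chi\ge0$ leaves an inequality between two directly measurable cross sections.

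Finally, let us use both inputs. We have $H_s=w^T(\rho-\rho_T)w$, and $w\cdot v_\pm=\mp(C\pm1)/\sqrt2S$ gives $w^T\rho_Tw=(1-\lambda)\Sigma/S^2$. The condition (\ref{r}) is then linear in $\bP$, and the exact domain is the part of the ellipsoid (\ref{ell2}) in the half-space
\begin{equation}
|v_0|^2\,(1-\bP\cdot\bV_0)\le[\,\mu^2(1-\lambda)+2r\chi\,]\,(1+P_3)~.
\end{equation}
The cross section is now bounded on both sides. The trace of (\ref{master}) is $MR/a=(1+\chi)\Sigma+\mu^2Y$, with $Y=C^2H_0+2C\,{\rm Re}\,H_{0s}+H_s$. From $|H_{0s}|^2\le H_0H_s$ and $H_s\le2rW_1$ we get
\begin{equation}
\max\Big(0,\;C\sqrt{H_0}-\sqrt{2rW_1}\Big)\le\sqrt Y\le C\sqrt{H_0}+\sqrt{2rW_1}~.
\end{equation}
Both limits are reached with real $H_{0s}=\mp\sqrt{H_0H_s}$.

\section{Concluding remarks}

Positivity of the hadronic tensor does not by itself restrict the $\tau$ polarization beyond $P\le1$. It becomes very restrictive when combined with approximate current conservation or with light-lepton data, and we have given the exact domain in each case. Only the form (\ref{tensor}) was used, so the results also hold for quasi-elastic scattering, resonance production and nuclear targets. The bounds on components of $\bP$ can be averaged over any experimental bin, with the event rate as weight.

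We have assumed single $W$ exchange and neglected electromagnetic corrections. The parameter $r$ is an input. It vanishes for massless quarks, but its value for massive quarks was estimated here only in the parton model. The results (\ref{identity}), (\ref{ell2}) and (\ref{lower}) do not depend on it.

\section{Appendix}

We first verify Eq.~(\ref{master}). The definitions of $a$ and $d$ give
\begin{gather*}
d^2+m^2\sin^2\theta=a^2~,\qquad p_\tau d=E_\tau a-m^2~,\qquad E_\tau\sin^2\theta-d\cos\theta=a~,\\
m^2\cos\theta+E_\tau d=p_\tau a~,\qquad p_\tau^2\sin^2\theta=Q^2-2\nu a-a^2~.
\end{gather*}
The first relation shows that the axes (\ref{axes}) are orthonormal. The last one gives $C^2-S^2=1$ and $Q^2>2\nu a$, hence $C>1$. Projecting (\ref{PL})--(\ref{PT}) on the axes and using (\ref{R}), we find
\begin{align*}
\rho_{11}&=2W_1+\frac{p_\tau^2\sin^2\theta}{a^2}W_2+\frac{Q^2-\nu a}{Ma}W_3~,\\
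\rho_{12}&=\frac{mp_\tau\sin\theta}{a^2}\Big[W_2+\frac{a}{2M}(W_3-W_5+iW_6)\Big]~,\\
\rho_{22}&=\frac{m^2}{a^2}\Big[W_2+\frac{a^2}{M^2}W_4-\frac aMW_5\Big]~.
\end{align*}
The corresponding elements of the right side of (\ref{master}) are
\begin{gather*}
(C^2+1)W_1+\frac{CK}{M}W_3+S^2H_0~,\qquad
\mu S\Big[CW_1+\frac{K}{2M}W_3+CH_0+H_{0s}\Big]~,\\
\mu^2\big[S^2W_1+C^2H_0+2C\,{\rm Re}\,H_{0s}+H_s\big]~.
\end{gather*}
The two sets agree once (\ref{H}) is inserted, because $p_\tau\sin\theta/a=SK/Q$ and $Q^2/a=KC+\nu$.

Next we find the axes of the ellipsoid (\ref{ell}), dropping the index $\pm$. Let $2\gamma$ be the angle between $\bV_0$ and $\bV$. Let $\xi$ and $\eta$ be the components of $\bP$ along $\bV_0-\bV$ and $\bV_0+\bV$. Then (\ref{ell}) reads
\[
(1-\eta\cos\gamma)^2-\xi^2\sin^2\gamma\le(1-\xi^2-\eta^2-P_T^2)(\sin^2\gamma+\kappa)~.
\]
Completing the square gives
\begin{equation}
\kappa\,\xi^2+(1+\kappa)\Big(\eta-\frac{\cos\gamma}{1+\kappa}\Big)^2+(\kappa+\sin^2\gamma)P_T^2
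\le\frac{\kappa(\kappa+\sin^2\gamma)}{1+\kappa}~.
\end{equation}
For $\kappa=0$ this is the line through $\bV_0$ and $\bV$, whose part in the ball is the chord. For $\kappa>0$ it is an ellipsoid with centre $(\bV_0+\bV)/[2(1+\kappa)]$, and the proof in Section 3 shows that it lies entirely in the ball. Its squared semi-axes are
\[
\ell_\xi^2=\frac{\kappa+\sin^2\gamma}{1+\kappa}~,\qquad
\ell_\eta^2=\frac{\kappa(\kappa+\sin^2\gamma)}{(1+\kappa)^2}~,\qquad
\ell_T^2=\frac{\kappa}{1+\kappa}~.
\]
The maximum of $\be\cdot\bP$ is its value at the centre plus $(\sum_i\ell_i^2e_i^2)^{1/2}$. With $e_\xi=B/\sin\gamma$, $e_\eta=A/\cos\gamma$ and $e_T^2=1-e_\xi^2-e_\eta^2$, this is (\ref{support}). Equivalently, $h$ is the larger root of $(h-\be\cdot\bV_0)(h-\be\cdot\bV)=\kappa(1-h^2)$.

We turn to Eq.~(\ref{Vlab}). With $n_\pm=(C\pm1)+\mu^2(C\mp1)$, the definition (\ref{V}) gives
\begin{equation}
\bV_\pm\cdot\be_1=\frac{2\mu S}{n_\pm}~,\qquad
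1-\bV_\pm\cdot\be_3=\frac{2\mu^2(C\mp1)}{n_\pm}~.
\label{comp}
\end{equation}
From (\ref{CS}) and $2q\cdot k'=Q^2-m^2$ we obtain
\[
2E_\tau=(1+\mu^2)KC-(1-\mu^2)\nu~,\qquad
2p_\tau\cos\theta_q=(1+\mu^2)\nu C-(1-\mu^2)K~,
\]
so that $2\Delta_\pm=(K\mp\nu)\,n_\pm$. Call $\mathbf U_\pm$ the vector on the right side of (\ref{Vlab}). Using $K\cos\theta_q=E_\nu\cos\theta-p_\tau$ and $K\sin\theta_q=E_\nu\sin\theta$, we find
\begin{align*}
\Delta_\pm\,\mathbf U_\pm\cdot\be_1&=\frac{mp_\tau\sin\theta}{aK}(K\mp\nu)=\mu S\,(K\mp\nu)~,\\
\Delta_\pm(1-\mathbf U_\pm\cdot\be_3)&=\frac{m^2}{aK}(K\mp\nu\mp a)=\mu^2(C\mp1)(K\mp\nu)~.
\end{align*}
Comparison with (\ref{comp}) proves that $\mathbf U_\pm=\bV_\pm$.

Lastly, consider an on-shell quark of momentum $l$ and mass $m_1$, which turns into one of momentum $l'=l+q$ and mass $m_2$. The symmetric part of its tensor is proportional to $l^\mu l'^\nu+l'^\mu l^\nu-g^{\mu\nu}\,l\cdot l'$, with $2\,l\cdot l'=Q^2+m_1^2+m_2^2$. In this normalization, with $l_T$ the quark momentum transverse to $p$ and $q$,
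\begin{gather*}
Q^2H_s=\tfrac12\big[(m_2^2-m_1^2)^2+Q^2(m_1^2+m_2^2)\big]\le(m_1^2+m_2^2)\,l\cdot l'~,\\
H_++H_-=2\,l\cdot l'+2\,l_T^2\ge2\,l\cdot l'~.
\end{gather*}
Hence (\ref{r}) holds with $r=(m_1^2+m_2^2)/2Q^2$. Being linear, it survives any positive average over $l$. For several flavours, the values of $r$ are averaged with their shares in $W_1$ as weights.

\end{document}
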